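\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The fractional Leibniz rule and bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a complete $n$-dimensional Riemannian manifold with Ricci curvature bounded below, the fractional Leibniz rule in a single Sobolev, Besov or Triebel--Lizorkin space of order $\alpha>4+n/p$ controls the full curvature tensor and the injectivity radius wherever the volume does not collapse. The spaces are defined by the heat semigroup of the Laplacian, possibly with a bounded drift. The threshold $4+n/p$ is optimal for every $n$ and $p$. We deduce an analytic characterization of bounded geometry, and a characterization of Euclidean space by the homogeneous Kato--Ponce inequality.
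\end{abstract}

\maketitle

\section{Introduction}
The use of function spaces in nonlinear problems rests on estimates for products. On $\R^n$ the basic one is the fractional Leibniz rule
\begin{equation}\label{LR}
\|fh\|_X\leq A\big(\|f\|_X\|h\|_\infty+\|f\|_\infty\|h\|_X\big),\qquad f,h\in X\cap L^\infty,
\end{equation}
where $X$ is a Sobolev space $L^p_\alpha$, a Besov space $B^{p,q}_\alpha$ or a Triebel--Lizorkin space $F^{p,q}_\alpha$ of order $\alpha>0$. For Sobolev spaces it is due to Kato and Ponce~\cite{KP}. All these spaces can be described by the heat semigroup, so that~\eqref{LR} makes sense wherever a Laplacian is available, and one would like to know in which geometries it is true.

On Lie groups endowed with a sub-Laplacian the rule holds at every order. In the unimodular case this was shown by Coulhon, Russ and Tardivel-Nachef~\cite{CRT} for Sobolev spaces and by Feneuil~\cite{Fe} for Besov spaces. Bruno, Peloso and Vallarino~\cite[Theorem 7.1]{BPV} proved it for Besov and Triebel--Lizorkin spaces and sub-Laplacians with drift on general noncompact Lie groups, as a step towards a theory on general manifolds. For later extensions see~\cite{BCP,Ca}.

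Without a group structure there is a wide gap, already in the Riemannian case. Under a lower Ricci bound or heat kernel estimates, the results of~\cite{CRT,BBR,BCF,BF} concern small orders. Arbitrary orders are reached by assuming bounded geometry, that is, a positive injectivity radius and bounds on all derivatives of the curvature~\cite{TrII,CRT}, or by assuming estimates for all derivatives of the heat kernel~\cite{Br}. The algebra property is known to fail on certain fractals~\cite{BST,CR}. As far as we know, no bound on the curvature had been shown to be necessary for~\eqref{LR}.

\smallskip

We show here that, under a lower Ricci bound and in the absence of collapse, bounded geometry is a consequence of the Leibniz rule. Let $(M,g)$ be a complete Riemannian manifold of dimension $n$, let $w$ be a smooth positive function, and consider
\[
\dd\mu=w\,\dd\!\vol,\qquad Lf=w^{-1}\operatorname{div}(w\nabla f).
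\]
We assume that, for some $K\geq0$,
\begin{equation}\label{RK}
\Ric\geq-Kg,\qquad |\nabla\log w|^2\leq K.
\end{equation}
The weight $w$ plays the role of the character in~\cite{BPV}, and the reader may take $w=1$. Our main result, Theorem~\ref{main}, states that if~\eqref{LR} holds in one space of order
\[
\alpha>4+\frac np,
\]
then at every point $x$ with $\vol B(x,1)\geq v>0$ one has
\[
|\Rm|(x)\leq C,\qquad \inj(x)\geq 1/C.
\]
Here $\Rm$ is the curvature tensor, $\inj$ is the injectivity radius, and $C$ depends only on $n,K,A,v$ and on the exponents. Every two additional orders in~\eqref{LR} bound two more derivatives of the curvature.

It follows that a manifold has bounded geometry if and only if it satisfies~\eqref{RK}, does not collapse, and supports the Leibniz rule at arbitrarily large orders (Theorem~\ref{allorders}). In the H\"older scale the equivalence holds order by order, with no loss of derivatives (Theorem~\ref{holder}). Among manifolds with nonnegative Ricci curvature and Euclidean volume growth, only $\R^n$ satisfies the homogeneous Kato--Ponce inequality beyond the order $4+n/p$ (Corollary~\ref{euclid}). The threshold is optimal: there is a noncollapsed manifold satisfying~\eqref{RK}, with unbounded curvature, on which~\eqref{LR} holds in every $B^{p,q}_\alpha$ with $\alpha<4+n/p$ (Theorem~\ref{sharp}). Neither the Ricci bound nor the volume bound can be removed from the main estimate (Remark~\ref{hyp}). Our results reach sub-Riemannian manifolds only through principal bundles (Remark~\ref{bundles}).

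\smallskip

Two features of the problem shape the proof. First, \eqref{LR} controls only scalar quantities, and no estimate for Hessians as tensors is assumed. Second, the flat orbifolds $\R^n/\Gamma$ satisfy~\eqref{LR} at all orders. Thus the rule does not exclude singularities, and one has to prove that it is lost when they are smoothed.

We show that~\eqref{LR} makes $L^2(u^2)$ H\"older continuous, at every scale, whenever $Lu$ is constant. By Bochner's formula this function is essentially $|\nabla^2u|^2+\Ric(\nabla u,\nabla u)$. The integral Hessian estimate of Cheeger and Colding~\cite{CC} on almost conical balls then becomes a uniform estimate, which remains valid at the tip of the cone and forces flatness. We combine this with a blow-up argument in the manner of Anderson~\cite{An}. In contrast, lower curvature bounds alone do not even give a modulus of continuity for gradients of harmonic functions~\cite{DN}.

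\smallskip

Section~\ref{sec:PD} contains the definitions and the classical results that we use. In Section~\ref{sec:HS} we translate the Leibniz rule into estimates for the heat semigroup and localize it. The main theorem is proved in Section~\ref{sec:CB}, the characterizations in Section~\ref{sec:BG}, and the optimality in Section~\ref{sec:S}. Section~\ref{sec:FD} lists what remains open.

\section{Preliminaries and Definitions}\label{sec:PD}
Manifolds are smooth, connected, complete, without boundary and of dimension $n\geq2$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$. If $B=B(x,r)$ we write $\lambda B=B(x,\lambda r)$ and $V(x,r)=\mu(B)$, and $[\,\cdot\,]_{\gamma,B}$ is the H\"older seminorm of exponent $\gamma$ on $B$. The notation $a\lesssim b$ means $a\leq Cb$, with $C$ depending only on the parameters in the statement being proved.

Let $P_t=\e^{tL}$, with kernel $p_t$ with respect to $\mu$, and set
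\[
W^{(m)}_t=(-tL)^mP_t,\qquad S_t^{(m)}=\sum_{j=0}^{m-1}\frac1{j!}W_t^{(j)}.
\]
Under~\eqref{RK} the measure $\mu$ is locally doubling and supports local Poincar\'e inequalities, by the theorems of Bishop--Gromov and Buser. Hence the following estimates hold, with constants depending only on $n$, $K$ and $j$; see~\cite[Chapter 5]{SC}. For $r\leq R$,
\begin{equation}\label{doub}
V(x,R)\leq C\e^{CR}(R/r)^nV(x,r).
\end{equation}
For $0<t\leq2$ and $j\geq0$,
\begin{equation}\label{gauss}
p_t(x,y)\gtrsim \frac{\e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)},\qquad |t^j\partial_t^jp_t(x,y)|\lesssim\frac{\e^{-cd(x,y)^2/t}}{V(x,\sqrt t)}.
\end{equation}
There is $\gamma_0\in(0,\frac12]$ such that, if $\gamma\leq\gamma_0$ and $B$ has radius $r\leq1$,
\begin{equation}\label{moser}
r^\gamma[\phi]_{\gamma,\frac12B}\lesssim\sup\nolimits_B\big(|\phi|+r^2|L\phi|\big).
\end{equation}
Moreover $P_t1=1$, and $LP_tf=P_tLf$ whenever $f$ and $Lf$ are bounded. We denote by $\Gs_t$ any operator with kernel $V(x,\sqrt t)^{-1}\e^{-cd(x,y)^2/t}$, $c>0$. Both $\Gs_t$ and $W_t^{(j)}$ are bounded on $L^p(\mu)$, $1\leq p\leq\infty$, uniformly in $t\leq2$. Since $t\partial_tS_t^{(m)}=-W_t^{(m)}/(m-1)!$, for $f\in L^p(\mu)$ we have, in the sense of distributions,
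\begin{equation}\label{repr}
f=S_1^{(m)}f+\frac1{(m-1)!}\int_0^1W_t^{(m)}f\,\frac{\dd t}t.
\end{equation}

We adopt the norms of~\cite[Theorem 4.1]{BPV}.

\begin{definition}\label{spaces}
Let $\alpha>0$, $m=[\alpha/2]+1$ and $p,q\in[1,\infty]$. The spaces $B^{p,q}_\alpha$ and, for $1<p<\infty$, $F^{p,q}_\alpha$ and $L^p_\alpha$ are the subspaces of $L^p(\mu)$ with norms
\begin{align*}
\|f\|_{B^{p,q}_\alpha}&=\|f\|_p+\big\|\,t^{-\alpha/2}\|W_t^{(m)}f\|_p\big\|_{L^q((0,1),\dd t/t)},\\
\|f\|_{F^{p,q}_\alpha}&=\|f\|_p+\big\|\,\|t^{-\alpha/2}W_t^{(m)}f\|_{L^q((0,1),\dd t/t)}\big\|_p,\\
\|f\|_{L^p_\alpha}&=\|f\|_p+\|(-L)^{\alpha/2}f\|_p.
\end{align*}
\end{definition}

Any integer $m>\alpha/2$ gives an equivalent Besov norm, and each of these spaces $X$ satisfies
\begin{equation}\label{sandwich}
B^{p,1}_\alpha\hookrightarrow X\hookrightarrow B^{p,\infty}_\alpha,
\end{equation}
with constants depending only on $n$, $K$ and the exponents. For Besov and Sobolev spaces these are general facts on analytic semigroups~\cite[\S\S1.14--1.15]{TrI}. For $F^{p,q}_\alpha$, both embeddings follow from the inequality
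\[
\sup_{\tau/2\leq t\leq\tau}|W_t^{(m)}f|\lesssim\Gs_\tau\Big(\int_{\tau/8}^{\tau/4}|W_s^{(m)}f|\,\frac{\dd s}s\Big),
\]
which holds because $W_t^{(m)}=(t/s)^mP_{t-s}W_s^{(m)}$.

\begin{definition}
An \emph{$L$-harmonic chart of class $C^s$ with bound $\Lambda$} at $x$ is a diffeomorphism $z$ from a neighbourhood of $x$ onto $\{|z|<1/\Lambda\}\subset\R^n$ such that $z(x)=0$, $Lz^i=0$, $\Lambda^{-1}\leq(g^{ij})\leq\Lambda$ and $\|g^{ij}\|_{C^s}\leq\Lambda$.
\end{definition}

In such a chart
\begin{equation}\label{chart}
L=g^{ij}\partial_i\partial_j,\qquad 2g^{ij}=L(z^iz^j),\qquad\partial_i\big(w\sqrt{\det g}\,g^{ij}\big)=0.
\end{equation}
The last identity bounds $\partial\log w$ in $C^{s-1}$. We shall use two classical geometric results.
\begin{itemize}
\item[(G1)] If $|\Rm|\leq\Lambda$ on $B(x,1)$ and $\vol B(x,1)\geq v$, then $\inj(x)\geq c$ \cite{CGT}. Moreover there is a chart of radius $c$ centred at $x$ in which the metric is uniformly elliptic and bounded in $C^1$ \cite{JK}. The bounds depend only on $n,\Lambda,v$.
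\item[(G2)] If all points of $B(x_j,R_j)\subset M_j$ have $L$-harmonic charts of class $C^{2+\gamma}$ with a common bound, and $R_j\to\infty$, then a subsequence of $(M_j,x_j)$ converges in the pointed $C^2$ topology to a complete manifold with a $C^{2+\gamma}$ metric \cite[Chapter 11]{Pe}. The required bounds on transition maps follow from Schauder's estimates.
\end{itemize}

\begin{lemma}\label{boot}
Let $L=a^{ij}\partial_i\partial_j+b^i\partial_i$ be uniformly elliptic, with smooth coefficients, on a Euclidean ball, and let $\theta>0$ not be an integer. If $L^lF$ is bounded in $C^\theta$ for every coefficient $F$ and $0\leq l\leq j$, then the coefficients are bounded in $C^{2j+\theta}$ on the half ball.
\end{lemma}
\begin{proof}
Suppose the coefficients are bounded in $C^{2l+\theta}$, with $l<j$. The interior Schauder estimates~\cite[Chapter 6]{GT}, applied successively to $L^lF,\dots,LF,F$, bound $F$ in $C^{2l+2+\theta}$ on a slightly smaller ball. We conclude by induction.
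\end{proof}

\section{The heat semigroup}\label{sec:HS}
The first two lemmas relate~\eqref{LR} to a bilinear estimate for the semigroup.

\begin{lemma}\label{toW}
Assume~\eqref{RK}, and that~\eqref{LR} holds in one of the spaces of Definition~\ref{spaces}. Then there is $A'\lesssim A$ such that, for $0<s\leq t\leq1$ and $f,h\in L^p\cap L^\infty$,
\begin{equation}\label{W}
\|W_s^{(m)}(P_tf\cdot P_th)\|_p\leq A'(s/t)^{\alpha/2}\big(\|f\|_p\|h\|_\infty+\|f\|_\infty\|h\|_p\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|W^{(m)}_\tau P_tf\|_p\lesssim\min(1,(\tau/t)^m)\|f\|_p$, so that $\|P_tf\|_{B^{p,1}_\alpha}\lesssim t^{-\alpha/2}\|f\|_p$. Apply~\eqref{LR} to $P_tf$ and $P_th$, and use~\eqref{sandwich}.
\end{proof}

The converse is a paraproduct argument, of the kind used in~\cite{BBR,Fe,BPV}.

\begin{lemma}\label{toLR}
Assume~\eqref{RK}. Let $p\in[1,\infty]$, let $k$ be an integer with $2k\geq\beta>0$, and suppose that
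\begin{equation}\label{Bil}
\|W_s^{(k)}(P_tf\cdot P_th)\|_p\lesssim(s/t)^{\beta/2}\|f\|_p\|h\|_\infty,\qquad0<s\leq t\leq1.
\end{equation}
Then~\eqref{LR} holds in $B^{p,q}_\alpha$ for $0<\alpha<\beta$ and $q\in[1,\infty]$. Apart from the exponents, its constant depends only on that of~\eqref{Bil} and on the norms of the operators $W^{(j)}_t$, $t\leq1$, on $L^p$ and $L^\infty$.
\end{lemma}
\begin{proof}
We omit the superscript $(k)$. If $f,h\in B^{p,q}_\alpha\cap L^\infty$, then $S_tf\cdot S_th\to fh$ in $L^p$ as $t\to0$. Therefore
\[
fh=S_1f\cdot S_1h+\frac1{(k-1)!}\int_0^1\big(W_tf\cdot S_th+S_tf\cdot W_th\big)\frac{\dd t}t.
\]
Now $W_tf=2^kP_{t/2}W_{t/2}f$, and $S_th=P_{t/2}\tilde h$ with $\|\tilde h\|_\infty\lesssim\|h\|_\infty$. Using~\eqref{Bil} for $s\leq t/2$ and the boundedness of $W_s$ otherwise, we get
\[
s^{-\alpha/2}\|W_s(W_tf\cdot S_th)\|_p\lesssim\min\big((t/s)^{\alpha/2},(s/t)^{(\beta-\alpha)/2}\big)\,t^{-\alpha/2}\|W_{t/2}f\|_p\|h\|_\infty.
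\]
Schur's lemma on $L^q(\dd t/t)$ shows that this term contributes at most $C\|f\|_{B^{p,q}_\alpha}\|h\|_\infty$. The other term of the integral is symmetric, and in the same way $\|W_s(S_1f\cdot S_1h)\|_p\lesssim s^{\beta/2}\|f\|_p\|h\|_\infty$.
\end{proof}

We denote by $\Ms=\Ms(n,K,p,\alpha,A')$ the class of weighted manifolds which satisfy~\eqref{RK} and~\eqref{W}. It is preserved when $w$ is multiplied by a constant and when $g$ is replaced by $r^{-2}g$ with $r\leq1$. The next proposition is the only consequence of the Leibniz rule needed for the main theorem.

\begin{proposition}\label{local}
Let $k\geq1$ be an integer with $\alpha>2k+n/p$. There is $\gamma\in(0,\frac12]$ with the following property. Let $M\in\Ms$, let $B\subset M$ be a ball of radius $r\leq1$, and let $u,v\in C^\infty(B)$ be such that $Lu$ and $Lv$ are constant and $|u|,|v|,r^2|Lu|,r^2|Lv|\leq1$. Then
\[
r^{2l}\sup\nolimits_{\frac18B}|L^l(uv)|+r^{2l+\gamma}[L^l(uv)]_{\gamma,\frac18B}\lesssim1,\qquad0\leq l\leq k.
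\]
\end{proposition}
\begin{proof}
We may assume that $r=1$ and $\mu(B)=1$. Extend $u$ and $v$ by zero, and for $t\leq1$ set
\[
u_t=P_t(2u-P_tu),\qquad v_t=P_t(2v-P_tv).
\]
The functions in parentheses have norm at most $3$ in every $L^p(\mu)$.

\smallskip
\textit{Step 1.} We prove that $|u_t-u|\lesssim\e^{-c/t}$ on $\frac12B$. Since $Lu$ is constant, $U(t)=P_tu-u-tLu$ solves the heat equation on $(0,2]\times B$. It vanishes at $t=0$, and $|U|\leq4$. Let $H(t)=P_t\mathbf 1_{M\setminus\frac34B}$. By~\eqref{doub} and~\eqref{gauss}, $H\gtrsim1$ on $(0,2]\times\partial(\frac78B)$. The maximum principle gives $|U|\lesssim H$ on $(0,2]\times\frac78B$, and $H(t)\lesssim\e^{-c/t}$ on $\frac12B$ by~\eqref{gauss}. It remains to note that $u_t-u=2U(t)-U(2t)$.

\smallskip
\textit{Step 2.} We prove that there is $\beta>2k$ such that, for each $j\geq m$,
\begin{equation}\label{decay}
|W_s^{(j)}(uv)|\lesssim s^{\beta/2}\qquad\text{on }\tfrac14B,\quad0<s\leq1.
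\end{equation}
For $y\in B$ we have $V(y,\sqrt s)\gtrsim s^{n/2}$. Hence, by~\eqref{gauss} and H\"older's inequality, $W_{s/2}^{(j-m)}$ maps $L^p(\mu)$ to $L^\infty(B)$ with norm $\lesssim s^{-n/(2p)}$. As $W_s^{(j)}=2^jW_{s/2}^{(j-m)}W_{s/2}^{(m)}$, estimate~\eqref{W} yields
\[
|W_s^{(j)}(u_tv_t)|\lesssim s^{-n/(2p)}(s/t)^{\alpha/2}\qquad\text{on }B,\quad s\leq t\leq 1.
\]
The function $uv-u_tv_t$ is bounded by $10$ on $M$, and by $C\e^{-c/t}$ on $\frac12B$. By~\eqref{gauss},
\[
|W_s^{(j)}(uv-u_tv_t)|\lesssim\e^{-c/t}+\e^{-c/s}\qquad\text{on }\tfrac14B.
\]
Choose $t=s^\eta$, with $\eta\in(0,1)$ so small that $\beta=(1-\eta)\alpha-n/p>2k$. This gives~\eqref{decay}.

\smallskip
\textit{Step 3.} Fix $0<\gamma<\min(\gamma_0,\beta-2k)$ and let $\phi_s=W_s^{(m+l)}(uv)$. By~\eqref{decay}, $|\phi_s|+s|L\phi_s|\lesssim s^{\beta/2}$ on $\frac14B$. Applying~\eqref{moser} on balls of radius $\sqrt s/8$, we find that $\phi_s$ has norm $\lesssim s^{(\beta-\gamma)/2}$ in $C^\gamma(\frac18B)$. By~\eqref{repr},
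\[
(-L)^l(uv)=(-L)^lS_1^{(m)}(uv)+\frac1{(m-1)!}\int_0^1s^{-l}\phi_s\,\frac{\dd s}s.
\]
The integral converges in $C^\gamma(\frac18B)$ because $\beta-\gamma>2l$. The first term is controlled by~\eqref{gauss} and~\eqref{moser}.
\end{proof}

\section{Curvature bounds}\label{sec:CB}
We can now state the main result.

\begin{theorem}\label{main}
Assume~\eqref{RK}. Suppose that~\eqref{LR} holds in one of the spaces $B^{p,q}_\alpha$, $F^{p,q}_\alpha$, $L^p_\alpha$, where $\alpha>2k+n/p$ for an integer $k\geq2$. If $\vol B(x,1)\geq v>0$, then
\[
\inj(x)\geq1/C,\qquad|\nabla^j\Rm|(x)+|\nabla^{j+2}\log w|(x)\leq C\quad(0\leq j\leq2k-4),
\]
and there is an $L$-harmonic chart of class $C^{2k-2+\gamma}$ with bound $C$ at $x$. The constants $C,\gamma>0$ depend only on $n,K,p,q,\alpha,A,v$.
\end{theorem}

By Cheeger's finiteness theorem, it follows that the closed manifolds which satisfy these assumptions with fixed constants, and have bounded diameter, belong to finitely many diffeomorphism types. Rescaling gives the following.

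\begin{corollary}\label{euclid}
Let $w=1$, $\Ric\geq0$, and $\vol B(x,r)\geq vr^n$ for all $x$ and $r$, with $v>0$. Let $\Delta=-L$, $1<p<\infty$ and $\alpha>4+n/p$. If
\[
\|\Delta^{\alpha/2}(fh)\|_p\leq A\big(\|\Delta^{\alpha/2}f\|_p\|h\|_\infty+\|f\|_\infty\|\Delta^{\alpha/2}h\|_p\big)
\]
for all $f,h\in L^p_\alpha\cap L^\infty$, then $M$ is isometric to $\R^n$.
\end{corollary}
\begin{proof}
For every $\varepsilon>0$, the manifold $(M,\varepsilon^2g)$ satisfies the same assumptions, hence~\eqref{LR} in $L^p_\alpha$ with constant $A+1$. By Theorem~\ref{main}, the metric $g$ satisfies $|\Rm|\leq C\varepsilon^2$ and $\inj\geq1/(C\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

The proof of Theorem~\ref{main} requires two lemmas. The first one improves a curvature bound into a H\"older bound.

\begin{lemma}\label{charts}
Let $M\in\Ms$ with $\alpha>2k+n/p$ and $k\geq2$. If $|\Rm|\leq\Lambda$ on $B(x,1)$ and $\vol B(x,1)\geq v$, then there is an $L$-harmonic chart of class $C^{2k-2+\gamma}$ at $x$, with a bound depending only on $\Ms$, $\Lambda$ and $v$.
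\end{lemma}
\begin{proof}
In the chart $y$ given by (G1) we have $L=g^{ij}\partial_i\partial_j+b^i\partial_i$, with $g^{ij}$ bounded in $C^1$ and, by~\eqref{RK}, $b^i$ bounded. Solve $Lz^i=0$ in $\{|y|<r\}$ with $z^i=y^i$ on the boundary. Since $L(z^i-y^i)=-b^i$, the $W^{2,2n}$ estimates~\cite[Chapter 9]{GT} give $|\partial(z-y)|\lesssim r$ and a $C^{3/2}$ bound for $z$. Thus, for a small fixed $r$, the map $z-z(x)$ is a chart of uniform size, in which the metric is uniformly elliptic and bounded in $C^{1/2}$. In this chart $2L^lg^{ij}=L^{l+1}(z^iz^j)$ by~\eqref{chart}. By Proposition~\ref{local}, these functions are bounded in $C^\gamma$ on a smaller ball for $l\leq k-1$. Lemma~\ref{boot} concludes the proof.
\end{proof}

The second lemma is the key point. With an $L^2$ norm in place of the supremum, and with no need for the Leibniz rule, it is due to Cheeger and Colding~\cite{CC}, whose construction we follow in Step~1.

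\begin{lemma}\label{cone}
Let $\alpha>4+n/p$. For all $\varepsilon,v>0$ there is $\delta>0$ with the following property. Let $M\in\Ms$ and $B_r=B(x,r)$. Assume that $\Ric\geq-\delta g$ and $|\nabla\log w|+|\nabla^2\log w|\leq\delta$ on $B_2$, and that for some $\vartheta\geq v$
\begin{equation}\label{volcone}
|\vol B_r-\vartheta r^n|\leq\delta,\qquad0<r\leq2.
\end{equation}
Then there is $b\in C^\infty(B_1)$ such that
\[
|\nabla b|\lesssim1,\qquad|\nabla^2b-2g|\leq\varepsilon\qquad\text{everywhere on }B_{1/32}.
\]
\end{lemma}
\begin{proof}
We take $\delta$ small and normalize $w(x)=1$, so that $w=1+O(\delta)$ on $B_2$. By Bishop's inequality $\vartheta\lesssim1$. Let $\rho=d(x,\cdot)$.

\smallskip
\textit{Step 1.} We construct $b$. By~\eqref{volcone} there is a point at distance $3/2$ from $x$. Then~\eqref{gauss} gives $P_1\mathbf 1_{B_1}\leq1-c$ on $B_1$, so that the Dirichlet semigroup $P^D_t$ of $B_1$ decays exponentially on $L^\infty$, and hence on $L^2$, at a uniform rate. The function $b=1-2n\int_0^\infty P_t^D1\,\dd t$ therefore satisfies
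\[
Lb=2n,\qquad|b|\lesssim1,\qquad b-\rho^2\in H^1_0(B_1).
\]
By the Laplacian comparison theorem, $L\rho^2\leq2n+C_0\delta$ weakly on $B_2$. In other words, there is a nonnegative measure $\nu$ such that
\[
\int\phi\,\dd\nu=(2n+C_0\delta)\int\phi\,\dd\mu+\int\langle\nabla\rho^2,\nabla\phi\rangle\,\dd\mu
\]
for all Lipschitz $\phi$ with compact support in $B_2$. Take $\phi=(r^2-\rho^2)_+$ and let $r\uparrow2$. We obtain
\[
3\nu(B_1)\leq(2n+C_0\delta)\int_{B_2}(4-\rho^2)\,\dd\mu-4\int_{B_2}\rho^2\,\dd\mu\lesssim\delta,
\]
because by~\eqref{volcone} the two integrals equal $\frac{2^{n+3}}{n+2}\vartheta+O(\delta)$ and $\frac{2^{n+2}n}{n+2}\vartheta+O(\delta)$. Thus, if $\phi$ is supported in $B_1$,
\[
\int\langle\nabla(b-\rho^2),\nabla\phi\rangle\,\dd\mu=C_0\delta\int\phi\,\dd\mu-\int\phi\,\dd\nu\lesssim\delta\|\phi\|_\infty.
\]
By approximation the resulting inequality holds for $\phi=b-\rho^2$. With the Dirichlet spectral gap it gives $\|b-\rho^2\|_{H^1(B_1)}\lesssim\delta^{1/2}$. Since $|\nabla\rho^2|^2=4\rho^2$ almost everywhere, we conclude that
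\begin{equation}\label{Esmall}
E=|\nabla b|^2-4b\qquad\text{satisfies}\qquad\|E\|_{L^1(B_1)}\lesssim\delta^{1/2}.
\end{equation}

\smallskip
\textit{Step 2.} We prove that $LE$ is uniformly small. We have
\[
E=\tfrac12L(b^2)-(2n+4)b,\qquad LE=\tfrac12L^2(b^2)-2n(2n+4).
\]
By Proposition~\ref{local}, the functions $E$, $|\nabla b|$ and $LE$ are bounded on $B_{1/8}$, and $[LE]_{\gamma,B_{1/8}}\lesssim1$. Caccioppoli's inequality and~\eqref{Esmall} give
\[
\int_{B_{1/16}}|\nabla E|^2\,\dd\mu\lesssim\int_{B_{1/8}}\big(E^2+|E|\,|LE|\big)\,\dd\mu\lesssim\delta^{1/2}.
\]
Let $y\in B_{1/32}$, $\sigma<1/32$ and $\phi=(1-d(y,\cdot)/\sigma)_+$. The integral of $\phi$ and the measure of its support are comparable to $\sigma^n$. Comparing $LE(y)$ with the average of $LE$ against $\phi$ and integrating by parts,
\[
|LE(y)|\lesssim\sigma^\gamma+\sigma^{-n}\Big|\int\langle\nabla E,\nabla\phi\rangle\,\dd\mu\Big|\lesssim\sigma^\gamma+\sigma^{-1-n/2}\delta^{1/4}.
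\]

\smallskip
\textit{Step 3.} As $Lb$ is constant, Bochner's formula reads
\[
\tfrac12LE=|\nabla^2b|^2+(\Ric-\nabla^2\log w)(\nabla b,\nabla b)-4n.
\]
On $B_{1/32}$ the trace of $\nabla^2b$ is $2n-\langle\nabla\log w,\nabla b\rangle=2n+O(\delta)$. Hence
\[
|\nabla^2b-2g|^2=|\nabla^2b|^2-4n+O(\delta)\leq\tfrac12LE+C\delta\lesssim\sigma^\gamma+\sigma^{-1-n/2}\delta^{1/4}.
\]
It suffices to choose first $\sigma$ and then $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{toW}, $M\in\Ms$. We claim that
\begin{equation}\label{claim}
|\Rm|(y)\leq C(\Ms,v)\qquad\text{whenever }M\in\Ms\text{ and }\vol B(y,1)\geq v.
\end{equation}
By the Bishop--Gromov inequality, the claim applies with a smaller $v$ to all $y\in B(x,1)$. The theorem then follows from (G1), Lemma~\ref{charts} and~\eqref{chart}.

Suppose that~\eqref{claim} fails. Then there are $M_j\in\Ms$ and $y_j\in M_j$ with $\vol B(y_j,1)\geq v$ and $|\Rm|(y_j)\to\infty$.

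\smallskip
\textit{Step 1.} We blow up. Let $x_j$ be a maximum point of $(1-d(y_j,\cdot))^2|\Rm|$ in $B(y_j,1)$, and set
\[
Q_j=|\Rm|(x_j),\qquad R_j=\tfrac12(1-d(y_j,x_j))Q_j^{1/2}.
\]
Both sequences tend to infinity. Let $g_j$ be the metric of $M_j$ multiplied by $Q_j$. From now on all quantities refer to $g_j$. The manifolds still belong to $\Ms$, they satisfy~\eqref{RK} with $K/Q_j$ in place of $K$, and
\[
|\Rm|(x_j)=1,\qquad|\Rm|\leq4\quad\text{on }B(x_j,R_j).
\]
By Bishop--Gromov, there is $v'>0$ such that $\vol B(y,r)\geq v'r^n$ for $y\in B(x_j,R_j)$ and $r\leq R_j$.

By Lemma~\ref{charts} and (G2), a subsequence converges in the pointed $C^2$ topology to a complete manifold $(N,x_\infty)$. In particular
\begin{equation}\label{notflat}
|\Rm|(x_\infty)=1,\qquad|\Rm|\leq4\quad\text{on }N.
\end{equation}
Passing to the limit in the Bishop--Gromov inequality, we see that $r^{-n}\vol B(x_\infty,r)$ decreases to some $\vartheta\geq v'$ as $r\to\infty$. In the charts of Lemma~\ref{charts}, the gradients of the functions $\log w_j$ are bounded in $C^{1+\gamma}$ and tend to zero uniformly. Hence $\nabla^2\log w_j\to0$ uniformly on $B(x_j,R_j-1)$.

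\smallskip
\textit{Step 2.} We prove that for every integer $i\geq1$ there is a $C^1$ vector field $Y_i$ on $B(x_\infty,i)\subset N$ such that
\begin{equation}\label{Yi}
|\nabla Y_i-\mathrm{Id}|\leq1/i.
\end{equation}
Let $\delta$ be given by Lemma~\ref{cone} for $\varepsilon=1/i$ and $v'$. Fix $R\geq64i$ so large that
\[
|R^{-n}\vol B(x_\infty,Rr)-\vartheta r^n|\leq\delta/2,\qquad0<r\leq2.
\]
By Step 1, $(M_j,R^{-2}g_j,x_j)$ satisfies the assumptions of Lemma~\ref{cone} for all large $j$. Scaling back, we obtain functions $b_j$ such that $|\nabla b_j|\lesssim R$ and $|\nabla^2b_j-2g_j|\leq1/i$ on $B(x_j,R/32)$. Pull $\frac12\nabla b_j$ back to $N$ by the diffeomorphisms which realize the convergence. These fields are bounded independently of $j$, and the Christoffel symbols converge uniformly. So~\eqref{Yi} holds for $j$ large.

\smallskip
\textit{Step 3.} We prove that $N$ is flat. The parallel vector fields on $N$ form a finite-dimensional space. Subtracting one of them, we may assume that $Y_i(x_\infty)$ is orthogonal to all of them. If $|Y_i(x_\infty)|$ were unbounded, then by~\eqref{Yi} and the Arzel\`a--Ascoli theorem a subsequence of $Y_i/|Y_i(x_\infty)|$ would converge to a parallel unit field orthogonal to itself. Hence $Y_i(x_\infty)$ is bounded, and a subsequence of $(Y_i)$ converges locally in $C^1$ to a field $Y$ with $\nabla Y=\mathrm{Id}$.

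This equation shows that $Y$ is of class $C^2$ and grows at most linearly. Thus it has a global flow $\Phi_t$, and $\Phi_t^*g=\e^{2t}g$. Since homotheties between $C^2$ metrics are $C^3$ and rescale the curvature,
\[
|\Rm|(x_\infty)=\e^{2t}|\Rm|(\Phi_t(x_\infty))\leq4\e^{2t}\qquad\text{for all }t\in\R.
\]
Letting $t\to-\infty$ we contradict~\eqref{notflat}. This proves~\eqref{claim}.
\end{proof}

\begin{remark}\label{bundles}
Let $\pi\colon\widetilde M\to M$ be a principal bundle with compact structure group, endowed with a connection whose horizontal distribution satisfies H\"ormander's condition. Lift the metric to this distribution, and give $\widetilde M$ the measure which is locally the product of $\mu$ and the normalized Haar measure. The map $f\mapsto f\circ\pi$ preserves products and $L^p$ norms, and intertwines $P_t$ with the semigroup of the sub-Laplacian. Hence the Leibniz rule on $\widetilde M$ implies that on $M$, and Theorem~\ref{main} applies if $M$ satisfies~\eqref{RK}. This covers, for instance, Sasakian circle bundles over K\"ahler manifolds.
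\end{remark}

\section{Characterizations of bounded geometry}\label{sec:BG}
We say that $M$ is \emph{noncollapsed} if $\inf_x\vol B(x,1)>0$. It has \emph{bounded geometry} if $\inf_x\inj(x)>0$ and all the tensors $\nabla^j\Rm$ and $\nabla^{j+1}\log w$, $j\geq0$, are bounded.

\subsection{All orders}
\begin{theorem}\label{allorders}
The following are equivalent.
\begin{itemize}
\item[(i)] $M$ has bounded geometry.
\item[(ii)] $M$ is noncollapsed, satisfies~\eqref{RK} for some $K$, and~\eqref{LR} holds in $B^{p,q}_\alpha$ for all $p,q\in[1,\infty]$ and $\alpha>0$.
\item[(iii)] $M$ is noncollapsed, satisfies~\eqref{RK} for some $K$, and~\eqref{LR} holds in a sequence of Sobolev, Besov or Triebel--Lizorkin spaces whose orders tend to infinity.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{main}. The remaining implication is the classical one, and we include its short proof. Under (i), $M$ is noncollapsed and satisfies~\eqref{RK}. Interior elliptic estimates give, for $\tau\leq1$,
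\begin{equation}\label{interior}
|\nabla^iu(x)|\lesssim\tau^{-i}\max_{j\leq i}\,\tau^{2j}\sup_{B(x,\tau)}|L^ju|.
\end{equation}
With $\tau=\sqrt t$ and~\eqref{gauss}, we get $|\nabla^iP_tf|\lesssim t^{-i/2}\Gs_t|f|$. Therefore $|L^k(P_tf\cdot P_th)|\lesssim t^{-k}\|h\|_\infty\Gs_t|f|$, and~\eqref{Bil} holds with $\beta=2k$ for every $k$. Lemma~\ref{toLR} gives (ii).
\end{proof}

\subsection{A single order}
In the H\"older scale $\mathcal C^\alpha=B^{\infty,\infty}_\alpha$, the Leibniz rule detects the regularity of the metric exactly.

\begin{theorem}\label{holder}
Let $\alpha>4$ not be an integer. The following are equivalent.
\begin{itemize}
\item[(i)] All points of $M$ have $L$-harmonic charts of class $C^{\alpha-2}$ with a common bound.
\item[(ii)] $M$ is noncollapsed, satisfies~\eqref{RK} for some $K$, and~\eqref{LR} holds in $\mathcal C^\alpha$.
\end{itemize}
\end{theorem}
\begin{proof}
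Write $\alpha=2k+\theta$, with $k\geq2$ and $\theta\in(0,2)\setminus\{1\}$. By~\eqref{chart} and Theorem~\ref{main}, under either condition $M$ is noncollapsed, satisfies~\eqref{RK}, and has $L$-harmonic charts of class $C^{2+\gamma}$ with a common bound. Let $C^s(M)$ be the space of functions which are uniformly bounded in $C^s$ on the half balls of these charts.

We first observe that $\mathcal C^\theta=C^\theta(M)$. Indeed, interior estimates give
\begin{equation}\label{smoothing}
\|P_tf\|_{C^j(M)}\lesssim t^{-j/2}\|f\|_\infty,\qquad j\leq2,\quad t\leq1.
\end{equation}
If $f\in\mathcal C^\theta$, then $W_t^{(1)}f=2P_{t/2}W^{(1)}_{t/2}f$ has $C^j$ norm $\lesssim t^{(\theta-j)/2}$, and~\eqref{repr} shows that $f\in C^\theta(M)$. Conversely, if $f\in C^\theta(M)$, mollification gives $f=f_0+f_1$ with $\|f_0\|_\infty+t\|Lf_1\|_\infty\lesssim t^{\theta/2}$, whence $\|W_t^{(1)}f\|_\infty\lesssim t^{\theta/2}$. Moreover, by~\eqref{repr} and the identity $W_t^{(m+1)}=-tW_t^{(m)}L$, for $s>0$
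\begin{equation}\label{lift}
f\in\mathcal C^{s+2}\iff f\in L^\infty\text{ and }Lf\in\mathcal C^s.
\end{equation}

Assume (i), and use the charts given there. By~\eqref{lift} and Schauder's estimates, $\mathcal C^s=C^s(M)$ successively for $s=\theta,\theta+2,\dots,\alpha$. Thus (ii) follows from the Leibniz rule for H\"older spaces on Euclidean balls.

Assume (ii). Let $z$ be one of the charts, let $\chi$ be a fixed cutoff function equal to $1$ on its half ball, and set $u^i=P_t(\chi z^i)$. By~\eqref{smoothing}, the difference $u^i-\chi z^i=\int_0^tP_sL(\chi z^i)\,\dd s$ has $C^1$ norm $\lesssim\sqrt t$. So, for a small fixed $t$, the map $u$ is a chart of uniform size. Its components are bounded in every $\mathcal C^s$, and in $C^3(M)$ by Schauder's estimates. In this chart $L=a^{ij}\partial_i\partial_j+b^i\partial_i$, where
\[
b^i=Lu^i,\qquad2a^{ij}=L(u^iu^j)-u^iLu^j-u^jLu^i.
\]
By~\eqref{LR} and~\eqref{lift}, these functions are bounded in $\mathcal C^{\alpha-2}$. Hence $L^la^{ij}$ and $L^lb^i$ are bounded in $C^\theta$ for $l\leq k-1$, and by Lemma~\ref{boot} the coefficients are bounded in $C^{\alpha-2}$. Since $Lz^i=0$, the change of coordinates from $u$ to $z$ is bounded in $C^\alpha$. Thus the metric is bounded in $C^{\alpha-2}$ in the chart $z$, on a smaller ball of uniform size.
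\end{proof}

\section{Sharpness}\label{sec:S}
In this section $w=1$.

\begin{theorem}\label{sharp}
For every $n\geq2$ there is a complete noncollapsed manifold of dimension $n$, with sectional curvature bounded below but not above, on which~\eqref{LR} holds in $B^{p,q}_\alpha$ for all $p,q\in[1,\infty]$ and $0<\alpha<4+n/p$.
\end{theorem}

The building block is a thin cone with a rounded tip. Let $a=(16n+8)^{-1/2}$, and let $\varphi$ be a smooth concave function on $[0,\infty)$ with $\varphi(r)=r$ near $0$ and $\varphi'(r)=a$ for $r\geq1$. Let $N$ be $\R^n$ with origin $o$ and metric $\dd r^2+\varphi(r)^2g_{S^{n-1}}$. It has nonnegative sectional curvature and is not flat. Moreover $ar\leq\varphi\leq1+ar$ and $r\varphi'\leq\varphi$.

\begin{lemma}\label{flat}
If $u$ is smooth, $|u|\leq1$ and $|Lu|\leq R^{-2}$ on the closure of $B(o,R)\subset N$, then $|u-u(o)|\lesssim(1+r)^2R^{-2}$ there.
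\end{lemma}
\begin{proof}
Let $T$ be the reflection in a hyperplane through $o$. On one of the two half balls, let $\theta\in[0,\pi/2]$ be the angle from the axis, and set
\[
\omega=\cos(\theta/2),\qquad\Psi=(r^2+a^{-2})\,\omega.
\]
The spherical Laplacian of $\omega$ is at most $-\omega/4$. Since $Lr^2\leq2n$ and $\varphi^2\leq2a^2(r^2+a^{-2})$,
\[
L\Psi\leq\Big(2n-\frac1{8a^2}\Big)\omega=-\omega\leq-\frac12.
\]
The function $u-u\circ T$ vanishes on the hyperplane and is bounded by $2$, and its Laplacian is bounded by $2R^{-2}$. By the maximum principle, $|u-u\circ T|\leq4R^{-2}\Psi$. As $T$ is arbitrary, the oscillation of $u$ on the sphere of radius $r$ is $\lesssim(1+r)^2R^{-2}$. Finally, the spherical mean $\bar u$ satisfies $|\bar u'(r)|\leq R^{-2}\varphi(r)^{1-n}\int_0^r\varphi^{n-1}\leq rR^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a smooth positive $\psi$ on $(0,\infty)$ with $\psi(r)=ar$ for $r\leq20$ and $\psi(r)=r$ for $r\geq30$. Take infinitely many points of $\R^n$ at mutual distance at least $100$, and around each of them replace the Euclidean metric by $\dd r^2+\psi(r)^2g_{S^{n-1}}$. Outside $B(o,1)$, the manifold $N$ is exactly a truncated cone of slope $a$. We can therefore replace the $i$-th tip by a copy of $B(o,1)$ scaled by a small factor $\varepsilon_i$, where $\varepsilon_i\to0$. Let $o_i$ be its centre.

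The resulting manifold $M$ is complete and noncollapsed, and its sectional curvature is bounded below but not above. The ball $B(o_i,10)$ is a scaled copy of a ball of $N$. If
\[
\varrho(x)=\min\big(1,\inf\nolimits_i(\varepsilon_i+d(x,o_i))\big),
\]
then the geometry is bounded at scale $\varrho(x)$ near $x$, so that~\eqref{interior} holds for $\tau\leq\varrho(x)$.

Fix $k$ with $2k-4>n$. By Lemma~\ref{toLR}, it is enough to prove~\eqref{Bil} with $\beta=4+n/p$. Let $\|h\|_\infty=1$ and set
\[
u=P_tf,\quad v=P_th,\quad H=L^2(uv),\quad R=\sqrt t,\quad\sigma=\sqrt s,\quad\varrho_R=\min(\varrho,R).
\]
By~\eqref{gauss}, with $F=\Gs_t|f|$, we have $|L^ju|\lesssim R^{-2j}F(x)$ and $|L^jv|\lesssim R^{-2j}$ on $B(x,4R)$.

\smallskip
\textit{Step 1.} We prove that
\begin{equation}\label{symbol}
|\nabla^lH|\lesssim R^{-4}\varrho_R^{-l}F,\qquad0\leq l\leq2k-4.
\end{equation}
If $\varrho(x)\geq R$, this follows from~\eqref{interior} with $\tau=R$. Otherwise $\tau=\varrho(x)=\varepsilon_i+d(x,o_i)<R$ for some $i$. Put $\tilde u=u-u(o_i)$ and $\tilde v=v-v(o_i)$. Lemma~\ref{flat}, rescaled and applied on $B(o_i,2R)$, gives $|\tilde u|\lesssim(\tau/R)^2F(x)$ on $B(x,\tau)$. Since $\tau<R$, the same bound holds for $\tau^{2j}|L^j\tilde u|$ when $j\geq1$. By~\eqref{interior}, at the point $x$,
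\[
|\nabla^l\tilde u|\lesssim R^{-2}\tau^{2-l}F,\qquad|\nabla^lL^2u|\lesssim R^{-4}\tau^{-l}F
\]
for every $l$. The same holds for $v$, with $1$ in place of $F$. Now~\eqref{symbol} follows from
\[
H=u(o_i)L^2v+v(o_i)L^2u+L^2(\tilde u\tilde v).
\]

\smallskip
\textit{Step 2.} Let $\chi_0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and set $\chi=\sum_i\chi_0\big((\varepsilon_i^2+d(\cdot,o_i)^2)/\sigma^2\big)$. Then $\varrho\leq3\sigma$ on the support of $\chi$, $\varrho\geq\sigma$ on that of $1-\chi$, and $|\nabla^l\chi|\lesssim\sigma^{-l}$. We write
\[
W_s^{(k)}(uv)=s^2W_s^{(k-2)}(\chi H)+s^kP_s(-L)^{k-2}\big((1-\chi)H\big).
\]
By~\eqref{symbol},
\[
\|W_s^{(k)}(uv)\|_p\lesssim(\sigma/R)^4\big\|(1+\varrho_R/\sigma)^{4-2k}F\big\|_p.
\]
It remains to bound the last norm by $C(\sigma/R)^{n/p}\|f\|_p$. This is clear if $p=\infty$, so let $p<\infty$. The region $\{\varrho\geq R\}$ contributes at most $(\sigma/R)^{2k-4}\|F\|_p$, which suffices. Its complement lies in the union of the balls $B(o_i,R)$. By H\"older's inequality and the separation of the points $o_i$,
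\[
\sum_i\sup_{B(o_i,R)}F^p\lesssim R^{-n}\int_M\sum_i\e^{-cd(o_i,y)^2/t}|f(y)|^p\,\dd\mu(y)\lesssim R^{-n}\|f\|_p^p.
\]
Since $2k-4>n$, we also have $\int_{B(o_i,R)}(1+d(\cdot,o_i)/\sigma)^{(4-2k)p}\,\dd\mu\lesssim\sigma^n$. These two estimates give the required bound.
\end{proof}

\begin{remark}\label{hyp}
The constant in Theorem~\ref{main} must depend on the volume bound and on the Ricci bound. On the round sphere $\|\nabla^jP_t\|_{p\to p}\lesssim t^{-j/2}$ for all $t>0$. Hence~\eqref{Bil} holds with $\beta=2k$ at all scales, and shrinking spheres satisfy every Besov Leibniz rule with a uniform constant.

Next let $G=\mathbb H^1\times S^1$, where $\mathbb H^1$ is the three-dimensional Heisenberg group, with a left-invariant Riemannian metric $g$. Then $\vol B(x,r)$ is comparable to $r^4$ for all $r>0$. Moreover $\|X_1\cdots X_jP_t\|_{p\to p}\lesssim t^{-j/2}$ for all $t>0$ and all left-invariant fields $X_1,\dots,X_j$~\cite[Chapter IV]{VSC}. By Lemma~\ref{toLR}, the manifolds $(G,\varepsilon^2g)$ satisfy every Besov Leibniz rule uniformly in $\varepsilon$. They are uniformly noncollapsed, but their curvature is of size $\varepsilon^{-2}$. As $\varepsilon\to0$ they converge to $\mathbb H^1$ with its Carnot--Carath\'eodory distance, which is one of the spaces treated in~\cite{BPV}.
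\end{remark}

\section{Future developments}\label{sec:FD}
We have not settled the endpoint $\alpha=4+n/p$, and we have verified optimality only in the Besov scale, which includes the spaces $L^2_\alpha$. Our proof uses the scale invariance of~\eqref{LR}, and we do not know whether the plain algebra inequality $\|fh\|_X\lesssim\|f\|_X\|h\|_X$ would suffice.

Two larger problems remain. The first is a converse of the Leibniz rule on general sub-Riemannian manifolds. By Remark~\ref{hyp} it needs a substitute for the Ricci bound, since volume and heat kernel estimates are not enough. The second concerns singular spaces. It is natural to ask whether a noncollapsed $\mathrm{RCD}(K,n)$ space which satisfies~\eqref{LR} at all orders must be a smooth Riemannian orbifold.

\begin{thebibliography}{99}

\bibitem{An} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

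\bibitem{BBR} N. Badr, F. Bernicot, E. Russ, \emph{Algebra properties for Sobolev spaces. Applications to semilinear PDEs on manifolds}, J. Anal. Math. 118 (2012), 509--544.

\bibitem{BST} O. Ben-Bassat, R.~S. Strichartz, A. Teplyaev, \emph{What is not in the domain of the Laplacian on Sierpinski gasket type fractals}, J. Funct. Anal. 166 (1999), 197--217.

\bibitem{BCF} F. Bernicot, T. Coulhon, D. Frey, \emph{Sobolev algebras through heat kernel estimates}, J. \'Ec. polytech. Math. 3 (2016), 99--161.

\bibitem{BF} F. Bernicot, D. Frey, \emph{Sobolev algebra through a ``carr\'e du champ'' identity}, arXiv:1612.00280.

\bibitem{Br} T. Bruno, \emph{Homogeneous algebras via heat kernel estimates}, arXiv:2102.11613.

\bibitem{BCP} T. Bruno, M. Calzi, M.~M. Peloso, \emph{Function spaces for weighted subcoercive operators}, arXiv:2609.15826.

\bibitem{BPV} T. Bruno, M.~M. Peloso, M. Vallarino, \emph{Besov and Triebel--Lizorkin spaces on Lie groups}, Math. Ann. 377 (2020), 335--377.

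\bibitem{Ca} M. Calzi, \emph{Besov and Triebel--Lizorkin spaces on filtered Lie groups, II: pointwise multiplication, localization, differences}, arXiv:2609.16902.

\bibitem{CC} J. Cheeger, T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CR} T. Coulhon, L.~G. Rogers, \emph{Sobolev algebra counterexamples}, arXiv:1605.04209.

\bibitem{CRT} T. Coulhon, E. Russ, V. Tardivel-Nachef, \emph{Sobolev algebras on Lie groups and Riemannian manifolds}, Amer. J. Math. 123 (2001), 283--342.

\bibitem{DN} G. De Philippis, J. N\'u\~nez-Zimbr\'on, \emph{The behavior of harmonic functions at singular points of RCD spaces}, arXiv:1909.05220.

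\bibitem{Fe} J. Feneuil, \emph{Algebra properties for Besov spaces on unimodular Lie groups}, Colloq. Math. 154 (2018), 205--240.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem{KP} T. Kato, G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge University Press, 2002.

\bibitem{TrI} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{TrII} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

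\bibitem{VSC} N.~Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
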